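\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem*{thmrays}{Theorem~\ref{thm:rays}}
\newtheorem*{thmaccess}{Theorem~\ref{thm:access}}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Arc-like continua with countably many rays]{Planarity of arc-like continua with countably many rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a continuum obtained from an arc-like continuum $X$ by adding a finite or null sequence of disjoint rays which limit on $X$. We prove that $Y$ embeds in the plane provided that no limit set of a ray, other than $X$ itself, properly contains another. This proviso cannot be dropped, even for two rays. The result extends the theorems of Ammerlaan and Hoehn on a single ray and on a line. We also show that all points of any countably many arc components of $X$ can be made accessible in one plane embedding. In particular, this answers a question of Anu\v{s}i\'c and Hoehn about countable sets.
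\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the planarity of continua which consist of an arc-like continuum and a family of rays limiting on it. Ammerlaan and Hoehn \cite{AmH} proved that such a continuum is planar when there is one ray. They deduced that every compactification of a line with arc-like remainder is planar, which settled a question of Nadler \cite{nadler} from 1972. Our main result, Theorem~\ref{thm:rays}, allows countably many rays and contains both of their theorems.

A \emph{continuum} is a compact connected metric space, and a \emph{map} is a continuous function. A \emph{ray} is a copy of $[0,\infty)$, and the \emph{limit set} of a ray $R$ in a continuum is $\overline{R} \setminus R$. A sequence of sets is \emph{null} if their diameters tend to $0$. A continuum is \emph{arc-like} if it is an inverse limit of arcs or, equivalently, if it has chain covers of arbitrarily small mesh. Such continua are planar \cite{bing}. A point $x$ of a continuum $X \subset \R^2$ is \emph{accessible} if some arc in the plane meets $X$ in $x$ alone.

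\begin{theorem}
\label{thm:rays}
Let $Y = X \cup R_1 \cup R_2 \cup \cdots$ be a continuum, where $X$ is an arc-like continuum and $R_1,R_2,\ldots$ is a finite or null sequence of pairwise disjoint rays in $Y \setminus X$, with limit sets $K_i \subseteq X$. If there are no $i,j$ with $K_i \subsetneq K_j \subsetneq X$, then $Y$ can be embedded in the plane.
\end{theorem}

The limit sets may be disjoint, may overlap, and may coincide. The one excluded pattern of inclusions can make $Y$ non-planar already for two rays (Example~\ref{ex:sharp}). With a single ray the hypothesis is vacuous, and we recover \cite[Theorem~1.1]{AmH}.

\begin{cor}
\label{cor:od}
Let $N$ be a union of $n$ rays which have a common endpoint and are otherwise disjoint. Let $Y$ be a compactification of $N$ whose remainder is an arc-like continuum $X$, and let $K_1,\ldots,K_n$ be the limit sets of the rays. If there are no $i,j$ with $K_i \subsetneq K_j \subsetneq X$, then $Y$ can be embedded in the plane.
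\end{cor}

For $n = 2$ the space $N$ is a line, and the hypothesis holds automatically because $K_1 \cup K_2 = X$. This case is \cite[Theorem~1.2]{AmH}.

The arguments in \cite{AmH} rest on the solution of the Nadler-Quinn Problem by Ammerlaan, Anu\v{s}i\'c and Hoehn \cite{AAH1,AAH2,AAH3}: any one point of an arc-like continuum is accessible in some plane embedding. Anu\v{s}i\'c and Hoehn \cite[Section~1]{AnH} asked whether the same holds for every finite or countable set of points. They gave a sufficient condition in terms of the bonding maps, and used it to make any countably many composants of a Knaster continuum accessible. Earlier, Minc and Transue \cite{MT} had shown that all points can be made accessible at once exactly when the continuum is Suslinean. We answer the question for all arc-like continua, in a stronger form.

\begin{theorem}
\label{thm:access}
Let $X$ be an arc-like continuum, and let $Z$ be the union of countably many arc components of $X$. Then $X$ has a plane embedding in which every point of $Z$ is accessible.
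\end{theorem}

Countability is essential here. By a theorem of Mazurkiewicz \cite{maz}, only countably many composants of an indecomposable plane continuum contain more than one accessible point, and the composants of a Knaster continuum are its arc components.

Our overall plan is that of \cite{AAH1,AAH2,AAH3,AnH}: factor the bonding maps to obtain a better inverse system, and then draw the new bonding maps in a half-plane. The new ingredient is an extremal argument, Proposition~\ref{prop:core}, which produces the factorizations for any finite set of points at once. We do not use the solution of the Nadler-Quinn Problem, so we also obtain a new proof of it.

The hypothesis of Theorem~\ref{thm:rays} is not necessary for each individual $Y$, and we do not characterize the planar continua of this form. Nor do we decide the remaining half of Nadler's problem for the plane, namely whether $X$ must be arc-like if every compactification of a line with remainder $X$ is planar.

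\section{Preliminaries}
\label{sec:prelim}

We begin with the classical results that we need. The first is a standard form of the Anderson-Choquet Embedding Theorem \cite{AC}.

\begin{thmalph}
\label{thm:AC}
Let $T_1,T_2,\ldots \subset \R^2$ be compact. Suppose each map $b_k \colon T_{k+1} \to T_k$ is a uniform limit of embeddings $T_{k+1} \to \R^2$ which extend to homeomorphisms of $\R^2$. Then $\varprojlim \langle T_k,b_k \rangle$ embeds in $\R^2$.
\end{thmalph}

Indeed, one chooses homeomorphisms $H_k$ of $\R^2$ recursively, with $H_{k+1}$ so close to $H_k b_k$ on $T_{k+1}$ that the maps $\langle x_1,x_2,\ldots \rangle \mapsto H_k(x_k)$ converge uniformly to a one-to-one map. The second result is a special case of Moore's decomposition theorem \cite{moore}.

\begin{thmalph}
\label{thm:moore}
Let $P \subset \R^2$ be compact, and let $q$ be a map of $P$ onto a metric space $X$ whose fibers are points or arcs. Then the quotient of $\R^2$ obtained by collapsing each fiber of $q$ is homeomorphic to $\R^2$.
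\end{thmalph}

We also use two standard consequences of the Schoenflies Theorem. First, a piecewise linear embedding of a plane tree extends to a homeomorphism of $\R^2$ if it preserves the cyclic order of the edges at each vertex. Second, let $\rho_i \colon [0,\infty) \to G$ parametrize a locally finite family of disjoint closed rays in a connected open set $G \subset \R^2$. Then finitely many of these rays cannot separate $G$, and the rays have pairwise disjoint \emph{collars}. These are embeddings $c_i \colon [0,\infty) \times [0,1] \to G$ with $c_i(t,0) = \rho_i(t)$, and we may require that $\diam c_i(\{t\} \times [0,1]) < 1/(1+i+t)$. Recall that an arc-like continuum never separates the plane.

A \emph{path} is a compact interval $J \subset \R$ with integer endpoints, possibly equal. Its integer points are its \emph{vertices}, and $|J|$ is its length. A \emph{walk} is a sequence of vertices in which consecutive terms differ by at most $1$. A map between paths is \emph{simplicial} if it is linear on edges and carries the sequence of vertices to a walk. For an inverse system $\langle J_n,f_n \rangle$ of paths we write $f_{n,m} \colon J_m \to J_n$ for the composite bonding maps and $\pi_n$ for the projections. A \emph{vertex thread} is a point of the inverse limit all of whose coordinates are vertices.

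The next lemma lets us work with simplicial maps only. It is a version of the representation of arc-like continua by finite linear graphs used by Irwin and Solecki \cite{IS}.

\begin{lemma}
\label{lem:model}
For each arc-like continuum $X$ there are an inverse limit $P = \varprojlim \langle J_n,f_n \rangle$ of paths with simplicial onto bonding maps, and a map $q$ of $P$ onto $X$, such that:
\begin{enumerate}
\item each fiber of $q$ is a vertex thread, or an arc which $\pi_n$ maps homeomorphically onto an edge for all large $n$;
\item for each $\varepsilon > 0$ and all large $n$, $|\pi_n \xi - \pi_n \zeta| \leq 1$ implies $d(q\xi,q\zeta) < \varepsilon$; and
\item for each $n$ there is $\delta > 0$ such that $d(q\xi,q\zeta) < \delta$ implies $|\pi_n \xi - \pi_n \zeta| \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take closed covers $\{D^n_j\}$ of $X$, indexed by the vertices $j$ of paths $J_n$, with mesh tending to $0$, such that $D^n_i \cap D^n_j \neq \emptyset$ exactly when $|i-j| \leq 1$, and such that each cover refines the previous one. Choose $f_n(j)$ with $D^{n+1}_j \subseteq D^n_{f_n(j)}$. This defines a simplicial map $f_n$.

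For $x \in X$, let $A_n(x)$ be the vertex or edge spanned by $\{j : x \in D^n_j\}$. Then $f_n(A_{n+1}(x)) \subseteq A_n(x)$, and $\varprojlim A_n(x)$ has the form described in (1). Given $\xi \in P$, intersect the sets $D^n_j$ over the vertices $j$ of the smallest simplex containing $\pi_n \xi$. These intersections are non-empty, compact, and decreasing in $n$. Hence $\xi \in \varprojlim A_n(x)$ for exactly one $x$, and we put $q(\xi) = x$. Property (2), and with it continuity, holds because the mesh tends to $0$. For (3), take $\delta$ smaller than the distance between any two disjoint sets $D^n_i$ and $D^n_j$. Finally, replace each $J_n$ by the path $\pi_n(P)$.
\end{proof}

Fix such $P$ and $q$. For a subcontinuum $K$ of $X$, let $\tK = q^{-1}(K)$. By (1), $\tK$ is a continuum, $\pi_n \tK$ is a path, and each vertex of $\pi_n \tK$ is the $n$-th coordinate of a vertex thread in $\tK$.

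\begin{defn*}
A \emph{tour} of $K$ is a sequence $(\xi_j)_{j \geq 0}$ of vertex threads in $\tK$ such that, for each $n$, the sequence $(\pi_n \xi_j)_j$ is eventually a walk and visits every vertex of $\pi_n \tK$ infinitely often.
\end{defn*}

By Lemma~\ref{lem:model}, the walk condition says that $d(q\xi_j,q\xi_{j+1}) \to 0$. One tour of $K$ can serve for all rays with limit set $K$, in the following sense.

\begin{lemma}
\label{lem:tour}
Each subcontinuum $K$ of $X$ has a tour $(\xi^*_j)$ with this property. If $r \colon [0,\infty) \to Y$ parametrizes a ray with limit set $K$ in a continuum $Y \supset X$, then there is a map $w \colon [0,\infty) \to [0,\infty)$ such that $w(t) \to \infty$ and $d(r(t), q\xi^*_{\lfloor w(t) \rfloor}) \to 0$ as $t \to \infty$.
\end{lemma}

\begin{proof}
Write $\pi_n \tK = [a_n,b_n]$, and choose a vertex $c_{n+1} \in \pi_{n+1} \tK$ with $f_n(c_{n+1}) = a_n$. For $n = 1,2,\ldots$ in turn, list the vertices of $J_n$ from $b_n$ down to $a_n$ (the $n$-th \emph{descent}), followed by the vertices of $J_{n+1}$ from $c_{n+1}$ up to $b_{n+1}$ (the $n$-th \emph{ascent}). Replace each entry of the list by a vertex thread of $\tK$ through it. The result is a tour $(\xi^*_j)$.

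Given $r$, choose $s_0 < s_1 < \cdots$ tending to $\infty$ with $\diam r[s_j,s_{j+1}] \to 0$. There is a tour $(\xi_j)$ with $d(r(s_j),q\xi_j) \to 0$. To get one, take $q\xi_j$ to be a point of $K$ nearest to $r(s_j)$, and then alter a subsequence so that each of countably many prescribed vertex threads occurs infinitely often. This is possible because every point of $K$ is a cluster point of $(r(s_j))$.

Choose indices $j_1 < j_1' \leq j_2 < j_2' \leq \cdots$ such that $(\pi_{n+1} \xi_j)_{j \geq j_n}$ is a walk, $\pi_n \xi_{j_n} = b_n$, and $j_n'$ is the last index up to $j_{n+1}$ at which $\pi_{n+1} \xi_j = c_{n+1}$. For $j_n \leq j < j_n'$, let $w(s_j)$ be the position in the list of $\pi_n \xi_j$ within the $n$-th descent. For $j_n' \leq j < j_{n+1}$ we have $\pi_{n+1} \xi_j \geq c_{n+1}$, and we let $w(s_j)$ be the position of this vertex within the $n$-th ascent. Extend $w$ linearly, and by a constant on $[0,s_{j_1}]$.

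Consecutive values $w(s_j)$ differ by at most $3$. For $j_n \leq j < j_{n+1}$, the threads $\xi_j$ and $\xi^*_{w(s_j)}$ have the same $n$-th coordinate. The conclusion follows from Lemma~\ref{lem:model}(2).
\end{proof}

Lastly, we describe how to \emph{attach a ray along} a sequence $(\xi_j)$ of vertex threads of a simplicial inverse system $\langle S_k,b_k \rangle$ with projections $\lambda_k$. Let $1 \leq j_1 < j_2 < \cdots$ be such that $(\lambda_k \xi_j)_{j \geq j_k}$ is a walk. Add to $S_k$ a copy of $[0,j_k]$, with its end $j_k$ glued to $\lambda_k \xi_{j_k}$. Extend $b_k$ simplicially, as the identity on $[0,j_k]$ and by $j \mapsto \lambda_k \xi_j$ for $j_k \leq j \leq j_{k+1}$. The new inverse limit consists of the old one and a disjoint ray $\rho$, where $\rho(t)$ is the point whose coordinates are eventually $t$. Moreover,
\begin{equation}
\label{eq:follow}
\textrm{for $t \geq j_k$, the $k$-th coordinate of $\rho(t)$ lies between $\lambda_k \xi_{\lfloor t \rfloor}$ and $\lambda_k \xi_{\lfloor t \rfloor + 1}$.}
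\end{equation}

\section{Good maps}
\label{sec:good}

A \emph{marked path} is a path $J$ with chosen vertices $\min J = z_0 < z_1 < \cdots < z_r = \max J$, its \emph{marks}. The subpaths $[z_{i-1},z_i]$ are its \emph{arches}. A \emph{marked map} is a simplicial map between marked paths with equally many marks which takes the $i$-th mark to the $i$-th mark. It is \emph{straight} if it takes each arch onto the corresponding arch. For paths $I$ and $L$, write $I \prec L$ if $\min I < \min L$ and $\max I < \max L$. If neither path contains the other, then $I \prec L$ or $L \prec I$.

\begin{defn*}
A marked map $f$ is \emph{good} if $f(I) \prec f(L)$ implies $I \prec L$ for all subpaths $I$ and $L$ which each contain a mark.
\end{defn*}

This is a version, for several points, of the absence of negative radial departures in \cite{AAH1}. It plays the part of the removability of visors in \cite{AnH}.

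The \emph{forward chain} and the \emph{backward chain} of $f$ on an arch $[z,z']$ are
\[ \mathcal{F} = \{f[z,u] : u \textrm{ a vertex of } [z,z']\}, \qquad \mathcal{B} = \{f[u,z'] : u \textrm{ a vertex of } [z,z']\}. \]
Each has exactly one member of each length from $0$ to $|f[z,z']|$. The \emph{type} of $f$ is the list of these chains over all arches. The marked maps into a given marked path have only finitely many types. If $\psi$ is straight, then $f\psi$ has the same type as $f$.

\begin{lemma}
\label{lem:type}
Whether a marked map is good depends only on its type. In particular, straight maps are good.
\end{lemma}

\begin{proof}
In this proof, $[u,v]$ is the path with endpoints $u$ and $v$ in either order. We claim that $f$ fails to be good if and only if there are marks $z \leq z'$ and vertices $\alpha \leq z'$ and $\beta$ with $f[z',\beta] \prec f[z,\alpha]$. This condition suffices, since $\max [z,\alpha] \leq z'$ rules out $[z',\beta] \prec [z,\alpha]$.

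Conversely, if $f$ is not good, there are $I \prec L$ containing marks $z$ and $z'$, respectively, with $f(L) \prec f(I)$. If $z > z'$ then $z' \in I$, so we may assume $z \leq z'$. Let $\alpha \in I$ maximize $f$ on $I$, and let $\beta \in L$ minimize $f$ on $L$. Then $\alpha \notin L$, so $\alpha < z'$, and $f[z',\beta] \prec f[z,\alpha]$. This proves the claim.

Each of the sets $f[z,\alpha]$ and $f[z',\beta]$ is a union of images of whole arches and one member of a chain. So the families of all such sets, for given $z \leq z'$, are determined by the type. Finally, a straight map has the type of the identity.
\end{proof}

Let $t$ be a marked map which takes the ends of an arch $[y,y']$ to $z$ and $z'$. We say $t$ is \emph{crooked} on this arch if there are $\alpha < \beta$ in $[y,y']$ with $t(\alpha) > z'$ and $t(\beta) < z$.

\begin{lemma}
\label{lem:replace}
Let $\sigma \colon J \to S$ be good. Let $t \colon J' \to J$ be a marked map which is a translation on every arch except possibly $[y,y']$, and let $[z,z']$ be the corresponding arch of $J$. Then $\sigma t$ is good if either
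\begin{enumerate}
\item $t$ is not crooked on $[y,y']$; or
\item $\sigma t[y,y'] = \sigma[z,z']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\sigma t$ is not good. Then there are $I \prec L$, each containing a mark, with $\sigma t(L) \prec \sigma t(I)$. Since $\sigma$ is good, $t(L) \prec t(I)$. Let $\alpha \in I$ maximize $t$ on $I$, and let $\beta \in L$ minimize $t$ on $L$. Then $\alpha < \min L$ and $\max I < \beta$, so $\alpha < \beta$.

A mark $x$ in $L$ satisfies $\alpha < x$ and $t(\alpha) > t(x)$. This is possible only if $\alpha \in (y,y')$. Hence $x \geq y'$ and $t(\alpha) > z'$. Symmetrically, $\beta \in (y,y')$ and $t(\beta) < z$. So (1) fails.

It also follows that $I$ contains $[y,\alpha]$ and ends before $y'$, while $L$ contains $[\beta,y']$ and begins after $y$. Both $t[y,\alpha]$ and $t[\beta,y']$ contain $[z,z']$. If (2) held, we would therefore have $\sigma t(I) = \sigma[u,z']$ and $\sigma t(L) = \sigma[z,u']$ for some $u \leq z$ and $u' \geq z'$. Goodness of $\sigma$ would give $[z,u'] \prec [u,z']$, which is false.
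\end{proof}

The next lemma is an analogue of the contour factorization of \cite{AAH1}.

\begin{lemma}
\label{lem:straight}
Each marked map $f \colon J' \to J$ factors as $f = g\psi$, where $\psi \colon J' \to S$ is straight, the marked map $g \colon S \to J$ collapses no edge, and $|S|$ is bounded in terms of $J$ alone.
\end{lemma}

\begin{proof}
Among all factorizations with $\psi$ straight, take one with $|S|$ least. Then $g$ collapses no edge, since such an edge could be contracted. Divide an arch of $S$ into the maximal subpaths on which $g$ is monotone, called laps. Suppose a lap of length $\ell$ lies between two laps of length at least $\ell$. Then $g$ runs back and forth three times over the same interval on a subpath of length $3\ell$, and this subpath can be folded to length $\ell$. This contradicts minimality. So the lengths of the laps strictly increase and then strictly decrease, with at most one tie at the maximum. Each arch thus has at most $2|J|$ laps, each of length at most $|J|$.
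\end{proof}

Fix a non-principal ultrafilter on the positive integers. A statement holds for \emph{most} $n$ if the set of $n$ for which it holds belongs to the ultrafilter. Let $\langle J_n,f_n \rangle$ be a simplicial inverse system of paths whose bonding maps take minimum to minimum and maximum to maximum. Let $Z$ be a finite set of vertex threads which includes the thread of minima and the thread of maxima. Order $Z$ by declaring $z < z'$ if $\pi_n z < \pi_n z'$ for most $n$. (Orders of this kind are studied in \cite{MS}.) Call a level $n$ \emph{admissible} if $\pi_n$ is strictly increasing on $Z$, and in that case mark $J_n$ by $\pi_n Z$. Most levels are admissible, and $f_{n,m}$ is a marked map when $n$ and $m$ are admissible.

\begin{prop}
\label{prop:core}
For each admissible $n$ there are a marked path $S$, an admissible $m > n$, and marked maps $g \colon S \to J_n$ and $\sigma \colon J_m \to S$ with $g\sigma = f_{n,m}$, such that for most $l$:
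\begin{enumerate}
\item $\sigma f_{m,l}$ is good; and
\item $f_{n,l} = g\psi$ for some straight map $\psi \colon J_l \to S$.
\end{enumerate}
\end{prop}

\begin{proof}
All levels considered are admissible. Up to translation, Lemma~\ref{lem:straight} yields only finitely many pairs $(S,g)$ for the maps $f_{n,l}$. So there is one pair, with $g$ collapsing no edge, for which (2) holds for most $l$. A \emph{lift at level $l$} is a marked map $h \colon J_l \to S$ with $gh = f_{n,l}$. We will need the following observation.
\begin{itemize}
\item[($*$)] If $h$ and $h'$ are lifts at the same level and $h'(I) \subseteq h(I)$ for a subpath $I$, then $h$ and $h'$ agree at some vertex of $I$.
\end{itemize}
Indeed, they agree somewhere in $I$ by the Intermediate Value Theorem. If they agreed at no vertex, they would traverse an edge of $S$ in opposite directions, and $g$ would collapse that edge.

Call a type \emph{frequent} if, for most $l$, it is the type of a good lift at level $l$. If good lifts are chosen at most levels, then most of them have the same type, which is therefore frequent. In particular, the straight lifts show that a frequent type exists. The \emph{width} of a type is the sum of the lengths of the images of the arches. Its \emph{height} is the sum, over all arches, of
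\[ \sum_{F \in \mathcal{F}} \min F - \sum_{B \in \mathcal{B}} \min B .\]
Let $\theta$ be a frequent type of greatest width, and of least height subject to this.

Call a level $m$ \emph{$i$-crooked} if $f_{m,l}$ is crooked on the $i$-th arch for most $l$. For each $i$, either most levels are $i$-crooked or most are not. So we can choose $m > n$ at which there is a lift $\sigma$ of type $\theta$, and such that for each $i$, if $m$ is $i$-crooked then most levels are. We will show that $\sigma f_{m,l}$ has type $\theta$ for most $l$. By Lemma~\ref{lem:type}, this proves (1).

Fix $i$. For $l > m$, write $t = f_{m,l}$ and $h = \sigma t$, and let $[z,z']$ and $[y,y']$ be the $i$-th arches of $J_m$ and $J_l$. Then $h$ is a lift at level $l$. For most $l$ there is also a lift $\sigma'$ of type $\theta$ at level $l$. Let $\sigma_i$ be the lift which equals $h$ on $[y,y']$ and equals $\sigma'$ elsewhere. Let $t_i$ be the marked map into $J_m$ which is given by $t$ on the $i$-th arch and is a translation on each other arch. Then $\sigma_i$ has the same type as $\sigma t_i$. Hence $\sigma_i$ is good whenever $t_i$ satisfies (1) or (2) of Lemma~\ref{lem:replace}.

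\medskip
\noindent\textbf{Claim 1.} \emph{For most $l$, we have $h[y,y'] = \sigma[z,z']$.}

Suppose not. Since $t[y,y'] \supseteq [z,z']$, there is a vertex $v$ of $J_m$ such that $\sigma(v) \notin \sigma[z,z']$ and $v \in t[y,y']$ for most $l$. We contradict the choice of $\theta$ by finding, for most $l$, a good lift of greater width. If $m$ is not $i$-crooked, then $\sigma_i$ is such a lift. So assume that $m$, and hence most levels, are $i$-crooked. By symmetry we may assume $v > z'$.

Given $N$, choose $i$-crooked levels $l_1 < \cdots < l_N$ such that $f_{m,l_1}$ takes the value $v$ on the $i$-th arch, and each $f_{l_j,l_{j+1}}$ is crooked on that arch. For most $l$, the map $f_{l_N,l}$ is crooked there as well. A crooked map traverses the corresponding arch of its range three times in succession. So $[y,y']$ contains $3^N$ non-overlapping subpaths, on each of which $t$ takes both values $z$ and $v$. Taking $N$ large, we see that for most $l$ there are more than $2|S|$ non-overlapping subpaths $[c,d] \subseteq [y,y']$ such that
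\[ t(c) = t(d) = z, \qquad t \geq z \textrm{ on } [c,d], \qquad v \in t[c,d] .\]

As $u$ runs through $[y,y']$, each of the sets $\sigma'[y,u]$ and $\sigma'[u,y']$ changes across at most $|S|$ edges. So we can choose $[c,d]$ such that $F = \sigma'[y,u]$ and $B = \sigma'[u,y']$ do not depend on $u \in [c,d]$. In particular, $\sigma'[c,d] \subseteq F \cap B$. Let $\mathcal{F}$ and $\mathcal{B}$ be the chains of $\theta$ on the $i$-th arch. Since $\sigma$ and $\sigma'$ both have type $\theta$, there are vertices $a,b \in [z,z']$ with $F = \sigma[z,a]$ and $B = \sigma[b,z']$.

Starting from $c$, the map $t$ covers $[z,a]$ before it first leaves $[z,a]$, and meanwhile $h$ covers $F$. By ($*$), this stretch contains a vertex $p$ with $h(p) = \sigma'(p)$. Likewise, starting from its last visit to $z'$ in $[c,d]$, the map $t$ covers $[b,z']$ before leaving it. So this stretch contains a vertex $p'$ with $h(p') = \sigma'(p')$. We have
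\[ p < p', \qquad t(p) \in [z,a], \qquad t(p') \in [b,z'], \qquad v \in t[p,p'] .\]
Let $\sigma''$ be the lift which equals $h$ on $[p,p']$ and equals $\sigma'$ elsewhere.

To see that $\sigma''$ is good, consider the following walk $\tau$ in $J_m$. It goes directly from $z$ to $a$ and back to $t(p)$, then follows $t$ on $[p,p']$, and then goes directly from $t(p')$ to $b$ and on to $z'$. We compare the chains of $\sigma\tau$ with those of $\sigma''$ on $[y,y']$.

Both forward chains begin with the members of $\mathcal{F}$ contained in $F$, and continue with the sets $F \cup h[p,u]$ for $p \leq u \leq p'$. The last of these sets contains $\sigma[z,z']$, and hence all later values of either map. So the forward chains agree. Both backward chains begin with the members of $\mathcal{B}$ contained in $B$, continue with the sets $B \cup h[u,p']$ for $p \leq u \leq p'$, and end with the sets $B \cup h[p,p'] \cup B'$ for $B' \in \mathcal{B}$. For $\sigma''$, the last assertion holds because $\sigma'[p,y'] = B$. For $\sigma\tau$, it holds because $t[p,p']$ contains $[t(p),z']$. So the backward chains agree too.

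Since $\tau$ never goes below $z$, it is not crooked. By Lemma~\ref{lem:replace}(1) and Lemma~\ref{lem:type}, $\sigma''$ is good. Its image on $[y,y']$ contains both $\sigma[z,z']$ and $\sigma(v)$, so its width exceeds that of $\theta$. This proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} \emph{For most $l$, the chains of $h$ on $[y,y']$ are those of $\sigma$ on $[z,z']$.}

By Claim~1 and Lemma~\ref{lem:replace}(2), for most $l$ the lift $\sigma_i$ is good and has the same width as $\theta$. Take members $h[y,u]$ and $\sigma[z,u']$ of the two forward chains which have equal length. If $\min h[y,u] > \min \sigma[z,u']$, then $\sigma[z,u'] \prec \sigma(t[y,u])$. Goodness of $\sigma$ gives $[z,u'] \prec t[y,u]$, which is impossible because $z \in t[y,u]$. Thus $\min h[y,u] \leq \min \sigma[z,u']$. Symmetrically, members of the backward chains of equal length satisfy $\min h[u,y'] \geq \min \sigma[u',z']$.

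Consequently the height of $\sigma_i$ is at most that of $\theta$, with equality only if the chains coincide. By the choice of $\theta$, equality holds for most $l$. This proves Claim~2.

\medskip
Applying Claim~2 to each of the finitely many arches completes the proof.
\end{proof}

We close this section by drawing good maps in a half-plane. Lemmas of this kind were proved for one point in \cite{AAH1}, and for several points, under the visor condition, in \cite{AnH}.

\begin{lemma}
\label{lem:draw}
Let $b \colon S' \to S$ be good, and let $\varepsilon > 0$. There is a piecewise linear embedding $\Omega \colon S' \to \R^2$ such that:
\begin{enumerate}
\item $\|\Omega(s) - (0,b(s))\| < \varepsilon$ for all $s \in S'$;
\item $\Omega(z) = (0,b(z))$ for each mark $z$, and all other points are mapped into $(0,\infty) \times \R$; and
\item near each interior mark, the arch which ends there is drawn below the arch which begins there.
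\end{enumerate}
\end{lemma}

\begin{proof}
On an arch $[z,z']$, let $\beta$ be the first point where $b$ is least, and let $\alpha$ be the last point where $b$ is greatest. Then $\beta < \alpha$, since otherwise $b[\beta,z'] \prec b[z,\alpha]$, contrary to goodness.

Put $c_0 = \beta$. As long as $c_j \neq z$, let $c_{j+1}$ be the first point at which $b$ attains its maximum (for $j$ even) or its minimum (for $j$ odd) on $[z,c_j]$. These points decrease to $z$. A \emph{forward particle} will travel from $z$ to $\beta$, stopping at these points, and it then has a \emph{closing leg} from $\beta$ to $\alpha$. Symmetrically, a \emph{backward particle} will travel from $z'$ to $\alpha$, and it then has a closing leg from $\alpha$ to $\beta$. The \emph{altitude} of a particle is the value of $b$ at its position. Each leg between consecutive stops has the following property. If $I$ is the subpath from the particle's mark to the end of the leg, then during the leg the altitude goes from one endpoint of $b(I)$ to the other without leaving $b(I)$.

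Number all the particles in the order of their arches, with each forward particle just before its partner. Initially their altitudes are non-decreasing. We move the particles one leg at a time so as to keep this so. Call a particle \emph{blocked} if its next leg would take it strictly past the altitude of a neighboring particle.

Some particle is not blocked. Otherwise the first particle is headed up and the last is headed down, so there are two neighbors, the lower headed up and the upper headed down, which block each other. The associated subpaths $I$ and $L$ then satisfy $b(L) \prec b(I)$. But $\min I \leq \min L$, which contradicts goodness.

If an unblocked particle has a non-closing leg next, we let it travel that leg. If it has its closing leg next, then its partner is already at the extreme altitude for which it is headed. So the two particles are at $\beta$ and $\alpha$. In this case the forward particle travels from $\beta$ to $\alpha$, and both particles are removed. After finitely many steps no particle remains.

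Run this process during a short time interval beginning at $x = 0$. For the $j$-th particle, draw the graph of its altitude plus $j\eta x$, where $\eta > 0$ is small. These graphs are disjoint for $x > 0$. When two partners are removed, join the ends of their graphs by a vertical segment, which meets no other graph because the partners are neighbors. The result is an arc. Parametrize it by $S'$, using very short intervals of $S'$ for the vertical segments and for the periods when a particle waits. This gives $\Omega$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:main proofs}

Both theorems follow from the next proposition, in which $P$ and $q$ are as in Lemma~\ref{lem:model}. The use of trees with one branch for each chosen point follows \cite{AnH}.

\begin{prop}
\label{prop:plane}
Let $X$ be an arc-like continuum. Let $K_0 = X$, and let $K_1,K_2,\ldots$ be a finite or null sequence of subcontinua of $X$, none of which contains another. For each $i \geq 0$, let $(\xi^i_j)_j$ be a tour of $K_i$. Then $X$ can be placed in $\R^2$, together with pairwise disjoint rays $\rho_i \colon [0,\infty) \to \R^2 \setminus X$, so that:
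\begin{enumerate}
\item for each $i$, $\|\rho_i(t) - q\xi^i_{\lfloor t \rfloor}\| \to 0$ as $t \to \infty$; and
\item $\sup_t \operatorname{dist}(\rho_i(t),K_i) \to 0$ as $i \to \infty$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The marks.} Attach two rays to $\langle J_n,f_n \rangle$ along the tour $(\xi^0_j)$. Choose the indices so that at each level one ray is glued to $\min J_n$ and the other to $\max J_n$. The enlarged spaces are again paths, and the enlarged bonding maps preserve both endpoints. We keep the notation $J_n$, $f_n$, $\pi_n$ for the enlarged system, and call its limit $P^+$. Let $\rho_0$ be one of the two rays.

For distinct $i,j \geq 1$ and all large $n$, neither of $\pi_n \tK_i$ and $\pi_n \tK_j$ contains the other. Write $i \lhd j$ if $\pi_n \tK_i \prec \pi_n \tK_j$ for most $n$. This is a linear order.

Suppose $i \lhd j \lhd j'$. For most $n$ we have $\pi_n \tK_i \cap \pi_n \tK_{j'} \subseteq \pi_n \tK_j$, and hence $K_i \cap K_{j'} \subseteq K_j$. So, for fixed $i$, the sets $K_i \cap K_j$ with $i \lhd j$ are nested proper subsets of $K_i$. If there are any such sets, then one of them is largest, because their diameters tend to $0$. Therefore they do not cover $K_i$. Choose a vertex thread $z_i \in \tK_i$ which lies in no $\tK_j$ with $i \lhd j$. Let $Z_k$ consist of the $z_i$ with $i \leq k$ and the two end threads of $P^+$.

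\emph{A new inverse system.} Choose $n_1 < m_1 < n_2 < m_2 < \cdots$ recursively, as follows. Take $n_k$ admissible for $Z_k$, and so large that for all $i,j \leq k$ with $i \lhd j$, the paths $\pi_{n_k} \tK_i$ and $\pi_{n_k} \tK_j$ are not nested and $\pi_{n_k} z_i \notin \pi_{n_k} \tK_j$. Let $S_k$, $m_k$, $g_k$, $\sigma_k$ be given by Proposition~\ref{prop:core} for $Z_k$ and $n_k$. Define
\[ \lambda_k = \sigma_k \pi_{m_k} \colon P^+ \to S_k, \qquad b_k = \sigma_k f_{m_k,n_{k+1}} g_{k+1} \colon S_{k+1} \to S_k .\]
Then $\pi_{n_k} = g_k \lambda_k$ and $\lambda_k = b_k \lambda_{k+1}$. So the maps $\lambda_k$ identify $P^+$ with $\varprojlim \langle S_k,b_k \rangle$.

Now mark $S_k$ and $S_{k+1}$ by the points of $Z_k$ only. For most $l$ there is a straight map $\psi \colon J_l \to S_{k+1}$ with $g_{k+1} \psi = f_{n_{k+1},l}$, and $b_k \psi = \sigma_k f_{m_k,l}$ is good. Since $b_k$ has the same type as $b_k \psi$, it is good as well.

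We claim that, for $i,j \leq k$ with $i \lhd j$,
\begin{equation}
\label{eq:order}
\lambda_k z_i < \min \lambda_k \tK_j \qquad \textrm{and} \qquad \max \lambda_k \tK_i < \max \lambda_k \tK_j .
\end{equation}
By the choice of $n_k$, the paths $\lambda_k \tK_i$ and $\lambda_k \tK_j$ are not nested, and $\lambda_k z_i \notin \lambda_k \tK_j$. If $\lambda_k \tK_j \prec \lambda_k \tK_i$, then goodness of $\sigma_k f_{m_k,l}$ would give $\pi_l \tK_j \prec \pi_l \tK_i$ for most $l$, contrary to $i \lhd j$. So $\lambda_k \tK_i \prec \lambda_k \tK_j$, and \eqref{eq:order} follows.

\emph{The other rays.} For each $i \geq 1$, attach a ray $\rho_i$ to $\langle S_k,b_k \rangle_{k \geq i}$ along $(\xi^i_j)$. Choose the indices $j_{i,k}$, for $k \geq i$, so that the added interval is glued to $\lambda_k z_i$, and so that the walk
\[ p_{i,k} = (\lambda_k \xi^i_j : j_{i,k} \leq j \leq j_{i,k+1}) \]
visits $\max \lambda_k \tK_i$. This is possible because $(\xi^i_j)$ is a tour. The $k$-th factor space becomes a comb, which we realize in the plane as
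\[ T_k = (\{0\} \times S_k) \cup \bigcup_{1 \leq i \leq k} \big( [-1,0] \times \{\lambda_k z_i\} \big) .\]
The bonding map $b_k^+ \colon T_{k+1} \to T_k$ is given by the attaching construction on the old teeth, and it sends the new tooth to the point $(0,\lambda_k z_{k+1})$. The inverse limit $W$ of the combs is the disjoint union of $P^+$ and the rays $\rho_i$ with $i \geq 1$.

We approximate $b_k^+$ by embeddings. Let $\varepsilon > 0$ be small. Draw the spine $S_{k+1}$ in the half-plane $x \geq 0$ by Lemma~\ref{lem:draw}. For $i \leq k$, map the part $[0,j_{i,k}]$ of the $i$-th tooth linearly onto $[-1,-\varepsilon] \times \{\lambda_k z_i\}$. The rest of this tooth must follow the walk $p_{i,k}$, which begins and ends at $\lambda_k z_i$ and stays in $\lambda_k \tK_i$.

Run these walks one at a time during the time interval $[-\varepsilon,0]$. First, in $\lhd$-decreasing order, run each walk until it reaches $\max \lambda_k \tK_i$, and pause it there. Then, in $\lhd$-increasing order, run each walk to its end. While $p_{i,k}$ is running, the $\lhd$-smaller walks are at their marks and the $\lhd$-larger ones are at their maxima. By \eqref{eq:order}, the graphs of the walks over $[-\varepsilon,0]$ are disjoint. Map the rest of each tooth onto the corresponding graph, using very short intervals for the pauses.

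By Lemma~\ref{lem:draw}(3), each old tooth meets the spine in the same cyclic order as in $T_{k+1}$. Draw the new tooth as a very short segment on the appropriate side of the spine. The resulting embedding extends to a homeomorphism of the plane, and it can be made as close to $b_k^+$ as we wish. By Theorem~\ref{thm:AC}, we may regard $W$ as a subset of $\R^2$.

\emph{Passing to $X$.} Collapse the fibers of $q$ in $P \subset W$. By Theorem~\ref{thm:moore} we obtain a plane again. It contains a copy of $X$, and the rays $\rho_i$ lie in its complement, unaffected.

Let $i \geq 1$ and $t \geq j_{i,k}$. By \eqref{eq:follow}, $\rho_i(t)$ has the same $k$-th coordinate as some $\zeta \in \tK_i$ with $|\lambda_k \zeta - \lambda_k \xi^i_{\lfloor t \rfloor}| \leq 1$. For large $k$, the point $\rho_i(t)$ is close to $\zeta$ in $W$. Also $q\zeta$ is close to $q\xi^i_{\lfloor t \rfloor}$, by Lemma~\ref{lem:model}(2) at level $n_k$. This gives (1) for $i \geq 1$. The same argument, with $\pi_n$ in place of $\lambda_k$, applies to $\rho_0$. Finally, every point of $\rho_i$ shares its first $i-1$ coordinates with a point of $\tK_i$, which gives (2).
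\end{proof}

By (1) and (2), the rays $\rho_i$ form a locally finite family of closed subsets of $\R^2 \setminus X$, and $\rho_i$ has limit set $K_i$.

\begin{thmrays}
Let $Y = X \cup R_1 \cup R_2 \cup \cdots$ be a continuum, where $X$ is an arc-like continuum and $R_1,R_2,\ldots$ is a finite or null sequence of pairwise disjoint rays in $Y \setminus X$, with limit sets $K_i \subseteq X$. If there are no $i,j$ with $K_i \subsetneq K_j \subsetneq X$, then $Y$ can be embedded in the plane.
\end{thmrays}

\begin{proof}
Let $L_0 = X$, and let $L_1,L_2,\ldots$ list the limit sets other than $X$, without repetition. This sequence is finite or null, and none of its terms contains another. Apply Proposition~\ref{prop:plane} to the continua $L_i$, with the tours given by Lemma~\ref{lem:tour}. Let $c_i$ be disjoint collars of the resulting rays $\rho_i$ in $\R^2 \setminus X$, as in Section~\ref{sec:prelim}.

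For each $j$, let $r_j$ parametrize $R_j$, and let $i(j)$ be the index with $K_j = L_{i(j)}$. Let $w_j$ be the map which Lemma~\ref{lem:tour} provides for $r_j$. Replacing $w_j$ by $\max(w_j,j)$, we may assume $w_j \geq j$. Choose a one-to-one map $u_j \colon [0,\infty) \to (2^{-j-1},2^{-j})$. Define $\phi \colon Y \to \R^2$ to be the embedding of Proposition~\ref{prop:plane} on $X$, and put
\[ \phi(r_j(t)) = c_{i(j)}\big( w_j(t),u_j(t) \big) .\]
The second coordinates $u_j(t)$ ensure that $\phi$ is one-to-one. Each $R_j$ is open in $Y$, so to prove continuity it suffices to consider a sequence $y_\nu = r_{j_\nu}(t_\nu)$ converging to a point $x \in X$. After passing to a subsequence, one of the following cases occurs.

If $j_\nu$ is constant, then $t_\nu \to \infty$, and $\phi(y_\nu) \to \phi(x)$ by Lemma~\ref{lem:tour} and Proposition~\ref{prop:plane}(1). Otherwise $j_\nu \to \infty$, so the sets $K_{j_\nu}$ converge to $\{x\}$. If also $i(j_\nu) \to \infty$, then $\phi(y_\nu) \to \phi(x)$ by Proposition~\ref{prop:plane}(2). If instead $i(j_\nu)$ is a constant $i$, then $L_i = \{x\}$ and $w_{j_\nu}(t_\nu) \geq j_\nu \to \infty$, so Proposition~\ref{prop:plane}(1) applies again. Thus $\phi$ is continuous, and it is an embedding because $Y$ is compact.
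\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:od}]
Remove from $Y$ a small connected open neighborhood of the common endpoint of the rays, leaving $X$ and $n$ disjoint rays. Embed this continuum by Theorem~\ref{thm:rays}. Its complement in the plane is connected, and the endpoints of the rays are accessible. Join these endpoints to one point of the complement by arcs which are otherwise disjoint and lie in the complement. The result is a copy of $Y$.
\end{proof}

\begin{thmaccess}
Let $X$ be an arc-like continuum, and let $Z$ be the union of countably many arc components of $X$. Then $X$ has a plane embedding in which every point of $Z$ is accessible.
\end{thmaccess}

\begin{proof}
Since $X$ contains no simple triod and no simple closed curve, the arcs in $X$ with a given endpoint form at most two nested families. A nested family of compact sets in a separable metric space has a countable subfamily with the same union. So $Z$ is a union of countably many points and arcs. Let $x_1,x_2,\ldots$ list these points and the endpoints of these arcs, without repetition. Apply Proposition~\ref{prop:plane} with $K_i = \{x_i\}$. The closure of $\rho_i$ is then an arc which meets $X$ only in $x_i$, so each $x_i$ is accessible.

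Let $A$ be one of the chosen arcs, with endpoints $x_i$ and $x_j$. Join $\rho_i(0)$ to $\rho_j(0)$ by an arc which otherwise misses $X \cup \rho_0 \cup \rho_i \cup \rho_j$. Together with $A$, $\rho_i$ and $\rho_j$, this arc forms a simple closed curve disjoint from $\rho_0$. The ray $\rho_0$ lies in one complementary domain of the curve, and its limit set $X$ lies in the closure of that domain. The other domain is therefore disjoint from $X$. By the Schoenflies Theorem, every point of $A$ is accessible from it.
\end{proof}

We finish by showing that the hypothesis on the limit sets cannot be dropped.

\begin{example}
\label{ex:sharp}
Let $Y$ consist of the arc $A = \{0\} \times [-2,2]$ and three disjoint rays $R_0$, $R_1$, $R_2$, with limit sets $A$, $\{0\} \times [-1,1]$ and $\{(0,0)\}$, respectively. Such a continuum can be built in three half-planes of $\R^3$ with a common edge.

Suppose $Y \subset \R^2$. By the Schoenflies Theorem we may assume that $A$ is in its standard position. Consider a horizontal strip $|y| \leq c$ with $c < 2$, and one of the two halves into which $A$ cuts it. A connected set which lies in the interior of this half and accumulates on $A$ must meet every arc that crosses the half from bottom to top sufficiently close to $A$.

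A tail of $R_2$ lies in $|y| < \frac12$ on one side of $A$, say the left. A tail of $R_1$ lies in $|y| < \frac32$ on one side of $A$, and it crosses the strip $|y| \leq \frac12$ arbitrarily close to $A$. So this tail lies on the right. But $R_0$ crosses the strip $|y| \leq \frac32$ arbitrarily close to $A$, and therefore meets $R_1$ or $R_2$. This contradiction shows that $Y$ is not planar.

The continuum $X = A \cup R_0$ is arc-like, and $Y = X \cup R_1 \cup R_2$ with $K_2 \subsetneq K_1 \subsetneq X$. So the conclusion of Theorem~\ref{thm:rays} can fail for two rays. Joining the endpoints of all three rays shows that the hypothesis of Corollary~\ref{cor:od} is needed for $n = 3$, even when the remainder is an arc.
\end{example}

\end{document}
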